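\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Om{\Omega}
\newcommand\ol{\overline}
\newcommand\one{\mathbf{1}}
\newcommand\BV{\mathrm{BV}}
\newcommand\loc{\mathrm{loc}}
\newcommand\Lb{\mathrm{L}}
\newcommand\W{\mathrm{W}}
\newcommand\B{\mathrm{B}}
\newcommand\D{\mathrm{D}}
\newcommand\Ds{\mathrm{D}^{\mathrm{s}}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\Per{\mathrm{P}}
\newcommand\LN{\mathcal{L}^N}
\newcommand\HN{\mathcal{H}^{N-1}}
\newcommand\p{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\MF{\mathcal{F}_{u_0}^\mu}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\head[1]{\medskip\noindent\textbf{#1}}

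\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Semicontinuity by truncation for linear-growth variational integrals\\
with signed measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ficola and Schmidt on lower
semicontinuity in $\BV$ of linear-growth integrals with signed-measure terms
under sharp isoperimetric conditions. The proof truncates a given sequence
between two explicit Lipschitz obstacles and uses only textbook facts on $\BV$
functions. It also shows that one extra hypothesis on the integrand can be
dropped from the associated existence theorem. An example shows that this
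hypothesis cannot be dropped from the semicontinuity theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textbf{Linear-growth functionals with measure terms.}
Let $\Om\subseteq\R^N$ be a bounded open set with Lipschitz boundary and inward
normal $\nu_\Om$. Consider an integrand $f(x,\xi)$ which is convex and of linear
growth in $\xi$, with recession function $f^\infty$, and two finite non-negative
measures $\mu_\pm$ on $\Om$. The Dirichlet problem with datum
$u_0\in\W^{1,1}(\R^N)$ for
$\int_\Om f(\,.\,,\nabla w)\dd x+\int_\Om w\dd(\mu_+{-}\mu_-)$
leads to the functional
\begin{equation}\label{eq:F}
\begin{aligned}
\MF[w]:={}&\int_\Om f(\,.\,,\nabla w)\dd x
+\int_\Om f^\infty\Big(.\,,\frac{\dd\Ds w}{\dd|\Ds w|}\Big)\dd|\Ds w|
+\int_{\partial\Om}f^\infty(\,.\,,(w{-}u_0)\nu_\Om)\dd\HN\\
&+\int_\Om w^-\dd\mu_+-\int_\Om w^+\dd\mu_-
\qquad\qquad\text{for }w\in\BV(\Om)\,,
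\end{aligned}
\end{equation}
where $w^-\le w^+$ are the approximate lower and upper limits of $w$. The first
line is classical and is lower semicontinuous for $\Lb^1$-convergence
\cite{GS,Res,GMS}. The second line in general is not, because a sequence may
form thin ridges on a hypersurface charged by $\mu_\pm$. What has to be shown is
that the first line pays for these ridges.

\head{Earlier work and results.}
The hypotheses which make this possible are isoperimetric conditions (ICs),
which bound the measures by the $f^\infty$-perimeter. Semicontinuity with measure
terms was studied on Sobolev spaces by Carriero--Leaci--Pascali
\cite{CLP86,CLP87} and Pallara \cite{Pal}. In $\BV$, Schmidt \cite{Sch} treated
perimeter functionals, and Leonardi--Comi \cite{LC} treated the area functional
for a special class of measures and ICs with constant less than $1$. Ficola and
Schmidt then reached general measures and the sharp constant $1$, first for
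anisotropic total variations \cite[Theorem 3.5]{FS1} and finally for
\eqref{eq:F} in \cite[Theorem 3.4]{FS2}; see also the thesis \cite{Fic}.

The proof in \cite{FS2} adds a variable to make the integrand homogeneous and
transfers the ICs to $N{+}1$ dimensions. For general pairs $\mu_\pm$ the transfer
requires slicing of approximate limits and capacitary approximation. The proof
then invokes \cite[Theorem 3.5]{FS1}, which itself rests on a parametric
semicontinuity theory \cite[Section 6]{FS1}.

Here we prove \cite[Theorem 3.4]{FS2} directly and under exactly its hypotheses
(Theorem \ref{thm:lsc}). We need no extra variable, no parametric theory, no
capacity, and no result from the papers on measure terms just mentioned. It makes
no difference to the argument whether $\mu_+$ and $\mu_-$ are mutually singular.

The argument also settles the role of the hypothesis $f\ge f^\infty-M$, which
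the authors of \cite{FS2} expected to be removable. It is indeed superfluous for
existence of minimizers (Theorem \ref{thm:exist}), but without it the
semicontinuity theorem is false (Example \ref{ex}). We do not revisit the
recovery sequences of \cite{FS2}.

\head{On the semicontinuity proof.}
Suppose for simplicity that $u_0=0$ and that $u_k$ converges to a bounded $u$. We
truncate $u_k$ between fixed Lipschitz obstacles $a\le b$. By the ICs, the parts
which are cut off carry at least as much variation as they gain from the
measures. Hence, as $k\to\infty$, truncation raises the functional by at most a
multiple of
\begin{equation}\label{eq:error}
\int_{\Om\cap\{u\ge b\}}(1+|\nabla b|)\dd x
+\int_{\Om\cap\{u\le a\}}(1+|\nabla a|)\dd x\,.
\end{equation}
After truncation the measure terms are trivially at least
$\int a\dd\mu_+-\int b\dd\mu_-$, and the other terms are lower semicontinuous. So
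it remains to find $a\approx u^-$ and $b\approx u^+$ for which \eqref{eq:error} is
small. Writing $\av{\,\cdot\,}_r$ for the mean over balls of radius $r$, we take
\[
a=-\tfrac1\lambda\log\big(K\av{e^{-\lambda u}}_r\big)\,,\qquad
b=\tfrac1\lambda\log\big(K\av{e^{\lambda u}}_r\big)
\]
with a fixed constant $K$, and we send first $r\to0$ and then
$\lambda\to\infty$.

\head{Origin of the ideas.}
The principle that an IC controls the part of a sequence which lives on a set of
small volume is central to \cite{Sch}, and truncations are combined with the
coarea formula for this purpose in \cite{LC}. Lemma \ref{lem:IC} is known
\cite[Theorem 4.2]{FS1}, and we prove it only to be self-contained. Lemma
\ref{lem:obst} is an elementary substitute for the one-sided approximation of
$u^+$ by Carriero--Dal Maso--Leaci--Pascali \cite{CDLP}. It is akin to the outer
approximation of a set by superlevel sets of its mollification at heights below
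$\frac12$, as in Chen--Torres--Ziemer \cite{CTZ}, and the logarithmic mean is the
familiar soft maximum. Our contribution is the observation that these explicit
obstacles, with the single estimate of Proposition \ref{prop:trunc}, give the
whole theorem.

\head{Plan of the paper.}
Section \ref{sec:prelim} lists the standard facts we use, and Section
\ref{sec:results} states the results. The proofs are in Section
\ref{sec:proofs}, and the example is verified in Section \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and $\BV$ functions}

We write $s\wedge t:=\min\{s,t\}$ and $s\vee t:=\max\{s,t\}$, and $\av{g}_r(x)$
is the mean of $g$ over the ball $\B_r(x)$. For measurable $A\subseteq\R^N$, let
$A^1$ be the set of points where $A$ has density $1$, and let $A^+$ be the set of
points where $A$ does not have density $0$. The approximate limits of a function
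$y$ are
\[
y^+(x):=\sup\{t:x\in\{y>t\}^+\}\,,\qquad y^-(x):=\sup\{t:x\in\{y>t\}^1\}\,.
\]
For $y\in\BV_\loc$ we denote the Lebesgue decomposition of the derivative by
$\D y=\nabla y\,\LN+\Ds y$.

The set $\Om$ is always bounded and open with Lipschitz boundary. By the exterior
cone property we can fix $K\ge3$ such that
\begin{equation}\label{eq:K}
K\,|\B_r(x)\setminus\Om|\ge|\B_r|
\qquad\text{for all }x\in\R^N\setminus\Om\text{ and }r\in(0,1]\,.
\end{equation}
We use the following standard facts.

\begin{enumerate}
\item[(B1)] \emph{Blow-ups} \cite[Lemma 3.76, Theorem 3.78]{AFP}. If
$y\in\BV_\loc$, then $|\D y|$ vanishes on $\HN$-null sets. For $\HN$-a.e.\ $x$
there is a half-space $H$ with $0\in\partial H$ such that
\[
y(x+r\,\cdot\,)\to y^+(x)\one_H+y^-(x)\one_{\R^N\setminus H}
\qquad\text{in }\Lb^1_\loc(\R^N)\text{ as }r\to0\,.
\]
For $c\in\W^{1,1}_\loc$ one has $c^+=c^-$ $\HN$-a.e. Hence, for such $c$, for
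non-decreasing Lipschitz $h\colon\R\to\R$, and for Lipschitz $\eta\ge0$, we have
$\HN$-a.e.
\[
(-y)^\pm=-y^\mp\,,\quad (y+c)^\pm=y^\pm+c^\pm\,,\quad
(h\circ y)^\pm=h(y^\pm)\,,\quad(\eta y)^\pm=\eta y^\pm\,.
\]

\item[(B2)] \emph{Calculus} \cite[Chapter 3]{AFP}. The space $\BV_\loc$ is stable
under composition with Lipschitz functions, and
$\D(\eta y)=\eta\D y+y\nabla\eta\,\LN$ for Lipschitz $\eta$. For
$y,\tilde y\in\BV_\loc(\R^N)$ one has $\nabla y=\nabla\tilde y$ a.e.\ on
$\{y=\tilde y\}$, and $|\nabla\av{y}_r(x)|\le|\D y|(\B_r(x))/|\B_r|$ for a.e.\
$x$.

\item[(B3)] \emph{Traces} \cite[Sections 5.3, 5.4]{EG}. Every $v\in\BV(\Om)$ has a
trace $v\in\Lb^1(\partial\Om;\HN)$. The extension of $v$ by zero lies in
$\BV(\R^N)$, and its derivative on $\partial\Om$ is $v\nu_\Om\HN$. Where $\Om$ is
locally given by $\{x_N>h(x')\}$ with Lipschitz $h$, one has, locally in $x'$,
\[
\lim_{\delta\to0}\frac1\delta\int_0^{2\delta}\!\!\int
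\big|v(x',h(x'){+}t)-v(x',h(x'))\big|\dd x'\dd t=0\,.
\]
\end{enumerate}

\subsection{Anisotropic variations and functionals of measures}

Let $\p\colon\ol\Om\times\R^N\to[0,\infty)$ be continuous and positively
$1$-homogeneous in the second variable, and put
$\widetilde\p(x,\xi):=\p(x,-\xi)$. For an $\R^N$-valued Radon measure $m$ we
define the measure $|m|_\p:=\p(\,.\,,\mathrm{d}m/\mathrm{d}|m|)\,|m|$ on
$\ol\Om$. The $\p$-perimeter of $A\Subset\Om$ is
$\Per_\p(A):=|\D\one_A|_\p(\Om)$, understood as $\infty$ if $\one_A\notin\BV$.

For $y\in\BV_\loc(\R^N)$, the coarea formula \cite[Theorem 3.40]{AFP} gives both
$\D y=\int_\R\D\one_{\{y>t\}}\dd t$ and
$|\D y|=\int_\R|\D\one_{\{y>t\}}|\dd t$. Thus, for a.e.\ $t$, the measure
$\D\one_{\{y>t\}}$ has the same direction as $\D y$, and we obtain
\begin{equation}\label{eq:coarea}
|\D y|_\p=\int_\R|\D\one_{\{y>t\}}|_\p\dd t\,,
\qquad\text{in particular}\qquad
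|\D y|_\p=|\D(y\wedge0)|_\p+|\D(y\vee0)|_\p\,,
\end{equation}
as measures on $\ol\Om$. The only semicontinuity result we quote is the following
one \cite[Theorem 2.38]{AFP}.

\begin{thm}[Reshetnyak]\label{thm:Res}
Let $\psi\colon\R^N\times\R^d\to[0,\infty]$ be lower semicontinuous, and convex and
positively $1$-homogeneous in the second variable. Then
$m\mapsto\int\psi(\,.\,,\mathrm{d}m/\mathrm{d}|m|)\dd|m|$ is sequentially
weak-$*$ lower semicontinuous on finite $\R^d$-valued Radon measures on $\R^N$.
\end{thm}

\section{Statement of the main results}\label{sec:results}

The hypotheses are those of \cite[Section 3]{FS2}.

\begin{assum}[integrands]\label{ass}
For $f\colon\ol\Om\times\R^N\to[0,\infty)$ and
$f^\infty(x,\xi):=\lim_{s\to\infty}f(x,s\xi)/s$ we consider these conditions.
\begin{enumerate}
\item[(H1)] $\alpha|\xi|\le f(x,\xi)\le\beta(|\xi|+1)$ on $\Om\times\R^N$, with
constants $\beta\ge\alpha>0$.
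\item[(H2)] $f$ is convex in $\xi$.
\item[(H3)] $f$ and $f^\infty$ are continuous on $\ol\Om\times\R^N$.
\item[(H4)] $f\ge f^\infty-M$ on $\Om\times\R^N$, with a constant $M$.
\end{enumerate}
\end{assum}

From now on $\p:=f^\infty$. This function is sublinear in $\xi$ and satisfies
$\alpha|\xi|\le\p(x,\xi)\le\beta|\xi|$. We may and do take $M\ge0$.

\begin{defi}[admissible measures and ICs]
A non-negative Radon measure $\mu$ on $\Om$ is \emph{admissible} if it vanishes on
$\HN$-null Borel sets and if $\int_\Om v^+\dd\mu<\infty$ for all non-negative
$v\in\BV(\Om)$. Admissible measures $\mu_\pm$ satisfy the \emph{ICs with constant
$C\ge0$} if, for all measurable $A\Subset\Om$,
\begin{equation}\label{eq:IC}
\mu_-(A^+)-\mu_+(A^1)\le C\,\Per_\p(A)
\qquad\text{and}\qquad
\mu_+(A^+)-\mu_-(A^1)\le C\,\Per_{\widetilde\p}(A)\,.
\end{equation}
\end{defi}

Admissible measures are finite. Since $|w^\pm|\le|w|^+$, all integrals in
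\eqref{eq:F} are finite as well.

\begin{thm}[semicontinuity; {\cite[Theorem 3.4]{FS2}}]\label{thm:lsc}
Let $\Om\subseteq\R^N$ be bounded and open with Lipschitz boundary, let
$u_0\in\W^{1,1}(\R^N)$, and let $f$ satisfy \textup{(H1)--(H4)}. If admissible
measures $\mu_\pm$ satisfy the ICs with constant $1$, then $\MF$ is lower
semicontinuous on $\BV(\Om)$ with respect to convergence in $\Lb^1(\Om)$.
\end{thm}

Part (ii) of the next theorem is \cite[Theorem 3.6]{FS2} with (H4) removed.

\begin{thm}[semicontinuity and existence without (H4)]\label{thm:exist}
Let $\Om$ and $u_0$ be as above, let $f$ satisfy \textup{(H1)--(H3)}, and let
admissible measures $\mu_\pm$ satisfy the ICs with constant $C$.
\begin{enumerate}
\item[\rm(i)] If $C\le1$, then $\MF$ is lower semicontinuous along
$\Lb^1$-convergent sequences which are bounded in $\BV(\Om)$.
\item[\rm(ii)] If $C<1$, then $\MF$ has a minimizer in $\BV(\Om)$.
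\end{enumerate}
\end{thm}

The boundedness requirement in (i) cannot be omitted.

\begin{examp}[failure of semicontinuity without (H4)]\label{ex}
Let $\Om:=(-1,1)\subseteq\R$, $u_0:=0$, $\mu_+:=0$, $\mu_-:=2\delta_0$, and
$f(\xi):=1+|\xi|-(1+|\xi|)^{3/4}$. Then all hypotheses of Theorem \ref{thm:lsc}
except (H4) hold, but there is a sequence $u_k\to0$ in $\Lb^1(\Om)$ with
$\MF[u_k]\to-\infty$.
\end{examp}

\section{Lower semicontinuity and existence theory}\label{sec:proofs}

Throughout this section $f$ satisfies (H1)--(H3), and $\mu_\pm$ are admissible.

\subsection{The functional with zero boundary values}

The map $w\mapsto z:=\one_\Om(w-u_0)$ is an $\Lb^1$-isometry of $\BV(\Om)$ onto
\[
X:=\{z\in\BV(\R^N):z=0\text{ a.e.\ outside }\Om\}\,.
\]
For $z\in X$ we set
\[
\cS[z]:=|\Ds z|_\p(\ol\Om)\,,\qquad
\cG[z]:=\int_\Om f(\,.\,,\nabla u_0+\nabla z)\dd x+\cS[z]\,,\qquad
\cM[z]:=\int_\Om z^-\dd\mu_+-\int_\Om z^+\dd\mu_-\,.
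\]
By (B3), $\cG[z]$ is the first line of \eqref{eq:F}, boundary integral included.
By (B1), the second line differs from $\cM[z]$ by a constant. It therefore
suffices to study
\[
\cE:=\cG+\cM\qquad\text{on }X\,.
\]
We begin with the classical case without measures.

\begin{lem}\label{lem:G}
The functional $\cG$ is $\Lb^1$-lower semicontinuous on $X$.
\end{lem}

\begin{proof}
For $x\in\ol\Om$, let $\psi(x,t,\xi):=tf(x,\xi/t)$ if $t>0$ and
$\psi(x,0,\xi):=\p(x,\xi)$. At the remaining points of $\R^N\times\R^{1+N}$, let
$\psi:=\infty$ if $(t,\xi)\ne0$ and $\psi:=0$ if $(t,\xi)=0$. Then $\psi$ is
sublinear in $(t,\xi)$. It is lower semicontinuous, because on the closed set
$\ol\Om\times[0,\infty)\times\R^N$ it is the supremum over $s>0$ of the continuous
functions $\psi(x,t{+}s,\xi)-sf(x,0)$. Now $\cG[z]$ is the functional of Theorem
\ref{thm:Res} evaluated at $m_z:=(\one_\Om\LN,\one_\Om\nabla u_0\,\LN+\D z)$. If
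$z_k\to z$ in $\Lb^1$ and $\cG[z_k]$ is bounded, then (H1) bounds
$|\D z_k|(\R^N)$. So $m_{z_k}\to m_z$ weakly-$*$, and the claim follows.
\end{proof}

\subsection{ICs for functions}

\begin{lem}\label{lem:IC}
If the ICs hold with constant $C$, then $-\cM[v]\le C\,|\D v|_\p(\ol\Om)$ for all
$v\in X$ with $v\ge0$ or $v\le0$.
\end{lem}

\begin{proof}
Replacing $(v,\p,\mu_+,\mu_-)$ by $(-v,\widetilde\p,\mu_-,\mu_+)$ exchanges the
two cases, so let $v\ge0$. If $v$ has compact support in $\Om$, then
$A_t:=\{v>t\}\Subset\Om$ for $t>0$, and
\[
\mu_-(\{v^+>t\})-\mu_+(\{v^-\ge t\})\le\mu_-(A_t^+)-\mu_+(A_t^1)
\le C\,\Per_\p(A_t)\,.
\]
Integration over $t>0$ and \eqref{eq:coarea} give the claim.

For general $v$ we cut off near the boundary. Cover $\partial\Om$ by finitely many
open cylinders $U_i$ such that $\Om\cap U_i=U_i\cap\{d_i>0\}$, where
$d_i(x)=x_N-h_i(x')$ in suitable orthonormal coordinates and $h_i$ is Lipschitz.
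Choose non-negative $\zeta_i\in\mathrm{C}^\infty_{\mathrm c}(U_i)$ with
$\sum_i\zeta_i\le1$ everywhere and $\sum_i\zeta_i=1$ near $\partial\Om$. On $\Om$
define
\[
\eta_\delta:=1-\sum_i\zeta_i\,\theta_\delta(d_i)\,,
\qquad\text{where }\theta_\delta(t):=\big((2-t/\delta)\wedge1\big)\vee0\,.
\]
The functions $\eta_\delta$ are Lipschitz, have compact support in $\Om$, take
values in $[0,1]$, and tend to $1$ everywhere in $\Om$ as $\delta\to0$. Hence
$\cM[\eta_\delta v]\to\cM[v]$ by dominated convergence. The product rule and the
sublinearity of $\p$ give
\[
|\D(\eta_\delta v)|_\p(\ol\Om)\le|\D v|_\p(\Om)
+\sum_i\frac1\delta\int_{U_i\cap\{\delta<d_i<2\delta\}}
\zeta_i\,v\,\p(\,.\,,\nabla d_i)\dd x
+\beta\sum_i\int_{\Om\cap U_i}\theta_\delta(d_i)\,v\,|\nabla\zeta_i|\dd x\,.
\]
The last sum tends to $0$. In the first sum we substitute $x=(x',h_i(x'){+}t)$.
The vector $\nabla d_i=(-\nabla h_i,1)$ does not depend on $t$, and
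$\nabla d_i\dd x'=\nu_\Om\dd\HN$ on the graph of $h_i$. By (B3) and the continuity
of $\p$, the first sum therefore tends to
$\int_{\partial\Om}v\,\p(\,.\,,\nu_\Om)\dd\HN=|\D v|_\p(\partial\Om)$. It remains
to apply the compactly supported case to $\eta_\delta v$ and to let $\delta\to0$.
\end{proof}

\subsection{The truncation estimate}

By a \emph{pair of obstacles} we mean Lipschitz functions $a\le b$ on $\R^N$ with
$a\le0\le b$ outside $\Om$. For such a pair and $z\in X$ we define
\[
T_{a,b}z:=(z\wedge b)\vee a\in X\,,\qquad
\cR_{a,b}[z]:=\int_{\Om\cap\{z\ge b\}}\kappa_b\dd x
+\int_{\Om\cap\{z\le a\}}\kappa_a\dd x\,,
\]
where $\kappa_c:=M+\beta+2\beta|\nabla u_0+\nabla c|\in\Lb^1(\Om)$.

\begin{prop}[truncation]\label{prop:trunc}
Assume \textup{(H4)} and the ICs with constant $1$. For every pair of obstacles
and every $z\in X$ we have
\begin{equation}\label{eq:trunc}
\cE[z]\ge\cE[T_{a,b}z]-\cR_{a,b}[z]\,.
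\end{equation}
Consequently, whenever $z_k,z\in X$ and $z_k\to z$ in $\Lb^1$,
\begin{equation}\label{eq:trunc-lim}
\liminf_{k\to\infty}\cE[z_k]\ge\liminf_{k\to\infty}\cE[T_{a,b}z_k]-\cR_{a,b}[z]\,.
\end{equation}
\end{prop}

\begin{proof}
Write $z=(z\wedge b)+v$ with $v:=(z-b)\vee0$. Both summands are in $X$, because
$b\ge0$ outside $\Om$. Since $\Ds b=0$, taking singular parts in \eqref{eq:coarea}
for $y=z-b$ gives $\cS[z]=\cS[z\wedge b]+\cS[v]$. By (B1) we have
$z^\pm=(z\wedge b)^\pm+v^\pm$ $\HN$-a.e., so that $\cM[z]=\cM[z\wedge b]+\cM[v]$.
Lemma \ref{lem:IC} says that
\[
\cS[v]+\cM[v]\ge-\int_\Om\p(\,.\,,\nabla v)\dd x\,.
\]
With $\xi:=\nabla u_0+\nabla z$ and $\tau:=\nabla u_0+\nabla b$, these three
relations and the locality of gradients (B2) yield
\[
\cE[z]-\cE[z\wedge b]\ge\int_{\Om\cap\{z>b\}}
\big(f(\,.\,,\xi)-f(\,.\,,\tau)-\p(\,.\,,\xi-\tau)\big)\dd x\,.
\]
The integrand is at least $-\kappa_b$, because
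$f(\,.\,,\tau)\le\beta+\beta|\tau|$ and
\begin{equation}\label{eq:useH4}
\p(\,.\,,\xi-\tau)\le\p(\,.\,,\xi)+\beta|\tau|\le f(\,.\,,\xi)+M+\beta|\tau|\,.
\end{equation}
Thus $\cE[z]\ge\cE[z\wedge b]-\int_{\Om\cap\{z>b\}}\kappa_b\dd x$. The same
computation with $v:=(z-a)\wedge0$ gives
$\cE[z]\ge\cE[z\vee a]-\int_{\Om\cap\{z<a\}}\kappa_a\dd x$. Applying the latter to
$z\wedge b$ and noting $\{z\wedge b<a\}=\{z<a\}$, we obtain \eqref{eq:trunc}.

If $z_k\to z$ in $\Lb^1$, then the measures of $\Om\cap\{z<b\le z_k\}$ and
$\Om\cap\{z_k\le a<z\}$ tend to $0$. Hence
$\limsup_k\cR_{a,b}[z_k]\le\cR_{a,b}[z]$, and \eqref{eq:trunc-lim} follows.
\end{proof}

\subsection{Construction of obstacles}

\begin{lem}[exponential means]\label{lem:obst}
Let $z\in X$ be bounded, fix $\lambda>0$, and take $K$ from \eqref{eq:K}. For
$r\in(0,1]$ set
\[
a_r:=-\tfrac1\lambda\log\big(K\av{e^{-\lambda z}}_r\big)\,,\qquad
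b_r:=\tfrac1\lambda\log\big(K\av{e^{\lambda z}}_r\big)\,.
\]
Then the following statements hold.
\begin{enumerate}
\item[\rm(i)] $(a_r,b_r)$ is a pair of obstacles, bounded uniformly in $r$, and
$a_r\le\av{z}_r\le b_r$.
\item[\rm(ii)] $\displaystyle\limsup_{r\to0}b_r\le z^++\tfrac{\log K}\lambda$ and
$\displaystyle\liminf_{r\to0}a_r\ge z^--\tfrac{\log K}\lambda$ hold $\HN$-a.e.
\item[\rm(iii)]
$\displaystyle\int_{\Om\cap\{z\ge b_r\}}(1+|\nabla b_r|)\dd x
+\int_{\Om\cap\{z\le a_r\}}(1+|\nabla a_r|)\dd x\to0$ as $r\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Passing from $z$ to $-z$ turns $b_r$ into $-a_r$, so it suffices to treat $b_r$.
The function $g:=e^{\lambda z}$ is bounded, is at least
$c:=e^{-\lambda\|z\|_\infty}>0$, and has finite variation on $\R^N$. Hence $b_r$
is Lipschitz and bounded uniformly in $r$. Jensen's inequality gives
$b_r\ge\av{z}_r$. Since $g=1$ outside $\Om$, \eqref{eq:K} gives $K\av{g}_r\ge1$,
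that is $b_r\ge0$, outside $\Om$. This proves (i).

By (B1), for $\HN$-a.e.\ $x$ we have
\[
g(x+r\,\cdot\,)\to\gamma:=e^{\lambda z^+(x)}\one_H+e^{\lambda z^-(x)}
\one_{\R^N\setminus H}\qquad\text{in }\Lb^1_\loc(\R^N)
\]
with a half-space $H$. Therefore $\av{g}_r(x+r\,\cdot\,)\to\av{\gamma}_1$ uniformly
on $\B_1$. In particular $\av{g}_r(x)\to\av{\gamma}_1(0)\le e^{\lambda z^+(x)}$,
which proves (ii).

At least half of any ball lies on the same side of $\partial H$ as its center, so
$\av{\gamma}_1\ge\gamma/2$. As $K\ge3$, we infer
\[
\big(K\av{g}_r-g\big)(x+r\,\cdot\,)\to K\av{\gamma}_1-\gamma\ge\frac c2
\qquad\text{in }\Lb^1(\B_1)\,.
\]
For the set $Z_r:=\Om\cap\{z\ge b_r\}=\Om\cap\{K\av{g}_r-g\le0\}$ this implies
\begin{equation}\label{eq:density}
\av{\one_{Z_r}}_r(x)=\frac{|Z_r\cap\B_r(x)|}{|\B_r|}\to0
\qquad\text{for }\HN\text{-a.e.\ }x\,.
\end{equation}
Finally, (B2) gives $|\nabla b_r(x)|\le|\D g|(\B_r(x))/(\lambda c|\B_r|)$ for
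a.e.\ $x$, and so by Fubini's theorem
\[
\int_{Z_r}(1+|\nabla b_r|)\dd x
\le\int_{\R^N}\av{\one_{Z_r}}_r\dd\Big(\LN+\frac{|\D g|}{\lambda c}\Big)\,.
\]
The integrands on the right are bounded by $1$ and vanish outside a fixed bounded
set, and the measure vanishes on $\HN$-null sets. Thus (iii) follows from
\eqref{eq:density} by dominated convergence.
\end{proof}

\subsection{Lower semicontinuity}

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
Let $z_k,z\in X$ with $z_k\to z$ in $\Lb^1$, and put $\ell:=\liminf_k\cE[z_k]$. We
have to show $\ell\ge\cE[z]$.

\smallskip\noindent\emph{Step 1: bounded $z$.}
Fix $\lambda>0$, take $a_r,b_r$ from Lemma \ref{lem:obst}, and write
$T_r:=T_{a_r,b_r}$. The obstacles are continuous, so $a_r\le(T_rz_k)^\pm\le b_r$
everywhere. Moreover $T_rz_k\to T_rz$ in $\Lb^1$ as $k\to\infty$. Hence
\eqref{eq:trunc-lim} and Lemma \ref{lem:G} give
\[
\ell\ge\cG[T_rz]+\int_\Om a_r\dd\mu_+-\int_\Om b_r\dd\mu_--\cR_{a_r,b_r}[z]\,.
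\]
Now let $r\to0$. By Lemma \ref{lem:obst}(i) we have $|T_rz-z|\le|\av{z}_r-z|$. So
$T_rz\to z$ in $\Lb^1$, and Lemma \ref{lem:G} applies to the first term. For the
two integrals we use Lemma \ref{lem:obst}(ii) and Fatou's lemma. The last term
tends to $0$ by Lemma \ref{lem:obst}(iii), since $\nabla u_0\in\Lb^1$. We arrive at
\[
\ell\ge\cG[z]+\cM[z]-\frac{\log K}\lambda\,(\mu_++\mu_-)(\Om)\,,
\]
and $\lambda\to\infty$ gives $\ell\ge\cE[z]$.

\smallskip\noindent\emph{Step 2: general $z$.}
We use the constant obstacles $\pm L$ with $L>0$. By \eqref{eq:trunc-lim}, and by
Step 1 applied to $T_{-L,L}z_k\to T_{-L,L}z$,
\[
\ell\ge\cG[T_{-L,L}z]+\cM[T_{-L,L}z]-\int_{\Om\cap\{|z|\ge L\}}\kappa_0\dd x\,.
\]
As $L\to\infty$, we have $T_{-L,L}z\to z$ in $\Lb^1$, the integral tends to $0$,
and $\cM[T_{-L,L}z]\to\cM[z]$ by (B1) and dominated convergence. Lemma
\ref{lem:G} yields $\ell\ge\cE[z]$.
\end{proof}

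\subsection{Coercivity and existence}

That coercivity does not require (H4) was already observed in
\cite[Remark 4.12]{FS2}. The new point in Theorem \ref{thm:exist} is part (i).

\begin{proof}[Proof of Theorem \ref{thm:exist}]
As $s\to\infty$, the continuous functions $(f(x,s\xi)-f(x,0))/s$ increase to the
continuous function $\p(x,\xi)$. By Dini's theorem the convergence is uniform on
$\ol\Om\times\{|\xi|=1\}$. So for every $\eps>0$ there is $M_\eps\ge0$ with
\begin{equation}\label{eq:H4eps}
\p(x,\xi)\le f(x,\xi)+\eps|\xi|+M_\eps\qquad\text{on }\ol\Om\times\R^N\,.
\end{equation}

(i) Hypothesis (H4) was used only in \eqref{eq:useH4}. If we use \eqref{eq:H4eps}
there instead, we obtain \eqref{eq:trunc} with $M_\eps$ in place of $M$ and with
the additional term $-\eps\int_\Om|\nabla u_0+\nabla z|\dd x$ on the right. For a
sequence which is bounded in $\BV$, \eqref{eq:trunc-lim} thus holds up to an error
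$\eps\Lambda$, where $\Lambda:=\sup_k\|\nabla u_0+\nabla z_k\|_{\Lb^1(\Om)}$. In
both steps of the preceding proof the remainder $\cR$ tends to $0$, whatever the
value of $M_\eps$. So Step 1 gives $\ell\ge\cE[z]-\eps\Lambda$ for all $\eps>0$,
and hence $\ell\ge\cE[z]$. Truncation at $\pm L$ preserves boundedness in $\BV$,
so Step 2 carries over in the same way.

(ii) Lemma \ref{lem:IC} and \eqref{eq:coarea} give
$\cM[z]=\cM[z\vee0]+\cM[z\wedge0]\ge-C|\D z|_\p(\ol\Om)$ for all $z\in X$. Together
with \eqref{eq:H4eps} this yields
\[
\cE[z]\ge\big((1-C)\alpha-\eps\big)|\D z|(\R^N)
-(\beta+\eps)\|\nabla u_0\|_{\Lb^1(\Om)}-M_\eps|\Om|\,.
\]
Choose $\eps<(1-C)\alpha$. By Poincar\'e's inequality a minimizing sequence is then
bounded in $\BV$. A subsequence converges in $\Lb^1$ to an element of $X$, which
is a minimizer by (i).
\end{proof}

\section{An example of failure of semicontinuity without (H4)}\label{sec:example}

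The integrand of Example \ref{ex} is among those listed in the introduction of
\cite{FS2} as violating (H4). In \cite[Remark 4.12]{FS2} a similar one is used to
make $\MF$ unbounded from below, along a sequence which diverges in $\Lb^1$.

\begin{proof}[Proof of the claims in Example \ref{ex}]
The function $f$ is a convex increasing function of $|\xi|$, with
$\frac14|\xi|\le f(\xi)\le|\xi|$ and $f^\infty(\xi)=|\xi|$. So (H1)--(H3) hold. The
measure $2\delta_0$ is admissible, since $\BV$ functions on an interval are
bounded. A set $A\Subset\Om$ is either negligible, in which case $A^+=\emptyset$,
or has perimeter at least $2$. Hence \eqref{eq:IC} holds with $C=1$.

Let $u_k(x):=k\big((1-k^2|x|)\vee0\big)$. Then $\|u_k\|_{\Lb^1(\Om)}=1/k$ and
$u_k(0)=k$. Moreover $|u_k'|=k^3$ on an interval of length $2k^{-2}$, and $u_k=0$
elsewhere. Therefore
\[
\MF[u_k]=\frac2{k^2}\Big(1+k^3-(1+k^3)^{3/4}\Big)-2k
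\le\frac2{k^2}-2k^{1/4}\to-\infty\,,
\]
whereas $\MF[0]=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of Bounded Variation and
Free Discontinuity Problems}, Oxford University Press (2000).

\bibitem{CDLP}
M.~Carriero, G.~Dal~Maso, A.~Leaci, and E.~Pascali, \emph{Relaxation of the
non-parametric Plateau problem with an obstacle}, J. Math. Pures Appl. (9)
\textbf{67} (1988), 359--396.

\bibitem{CLP86}
M.~Carriero, A.~Leaci, and E.~Pascali, \emph{Semicontinuity and relaxation for
functionals that are sum of integrals of area type and of integrals with respect
to a Radon measure}, Rend. Accad. Naz. Sci. XL, Mem. Mat. \textbf{10} (1986),
1--31.

\bibitem{CLP87}
M.~Carriero, A.~Leaci, and E.~Pascali, \emph{On the semicontinuity and the
relaxation for integrals with respect to the Lebesgue measure added to integrals
with respect to a Radon measure}, Ann. Mat. Pura Appl. (4) \textbf{149} (1987),
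1--21.

\bibitem{CTZ}
G.-Q.~Chen, M.~Torres, and W.P.~Ziemer, \emph{Gauss-Green theorem for weakly
differentiable vector fields, sets of finite perimeter, and balance laws}, Comm.
Pure Appl. Math. \textbf{62} (2009), 242--304.

\bibitem{EG}
L.C.~Evans and R.F.~Gariepy, \emph{Measure Theory and Fine Properties of
Functions}, CRC Press (1992).

\bibitem{Fic}
E.~Ficola, \emph{Existence and duality results for $\BV$ solutions to
linear-growth variational problems with measure data}, Dissertation,
Universit\"at Hamburg (2025).

\bibitem{FS1}
E.~Ficola and T.~Schmidt, \emph{Lower semicontinuity and existence results for
anisotropic TV functionals with signed measure data}, J. Funct. Anal.
\textbf{290} (2026); arXiv:2404.07631.

\bibitem{FS2}
E.~Ficola and T.~Schmidt, \emph{Existence theory for linear-growth variational
integrals with signed measure data}, Adv. Calc. Var. \textbf{19} (2026), 97--129.
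Numbering refers to the preprint version of February 5, 2026.

\bibitem{GMS}
M.~Giaquinta, G.~Modica, and J.~Sou\v{c}ek, \emph{Functionals with linear growth
in the calculus of variations I}, Comment. Math. Univ. Carolin. \textbf{20}
(1979), 143--156.

\bibitem{GS}
C.~Goffman and J.~Serrin, \emph{Sublinear functions of measures and variational
integrals}, Duke Math. J. \textbf{31} (1964), 159--178.

\bibitem{LC}
G.P.~Leonardi and G.E.~Comi, \emph{The prescribed mean curvature measure equation
in non-parametric form}, arXiv:2302.10592.

\bibitem{Pal}
D.~Pallara, \emph{On the lower semicontinuity of certain integral functionals},
Rend. Accad. Naz. Sci. XL, Mem. Mat. \textbf{15} (1991), 57--70.

\bibitem{Res}
Y.G.~Reshetnyak, \emph{Weak convergence of completely additive vector functions
on a set}, Sib. Math. J. \textbf{9} (1968), 1039--1045.

\bibitem{Sch}
T.~Schmidt, \emph{Isoperimetric conditions, lower semicontinuity, and existence
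results for perimeter functionals with measure data}, Math. Ann. \textbf{391}
(2025), 5729--5807.

\end{thebibliography}

\end{document}
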